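# Exact Dynamical Phase Diagram of Ultracold Josephson Junctions in the Acoustic Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive analytically the dynamical regimes of an ultracold Josephson junction, keeping all the sound modes of its reservoirs. For large condensates separated by a Gaussian tunnel barrier, we prove that the three-dimensional Gross–Pitaevskii dynamics depends on barrier height, barrier width, system size and initial imbalance through only two numbers, a coupling $\kappa$ and a bias $v$. This holds in harmonic traps of any aspect ratio and in box traps. For a box we then analyse the limiting dynamics at every coupling and for all times. We obtain the exact critical imbalance, show that a dissipative regime always lies directly above it, and give an explicit condition for permanent self-trapping. At strong coupling the dissipative regime is $1<v/\kappa<2/\sqrt3$, and a fraction $\sqrt{1-\kappa^2/v^2}$ of the imbalance survives on average, because the decay by sound emission stops after one echo.

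## 1. Introduction

Two superfluids joined by a weak link exchange particles at a rate fixed by their phase difference [1]. In an atomic gas the motion is usually started from a fractional population imbalance $z_0$. The two-mode model predicts plasma oscillations for small $z_0$ and self-trapping above a critical value [2], and both have been observed [3]. Experiments with thin barriers found instead a dissipative regime, caused by phase slips [4, 5].

Xhani *et al.* [6] placed the three regimes in one phase diagram by simulating the Gross–Pitaevskii equation (GPE) in two harmonic traps over 0.4 s. They found that sound carries most of the dissipated energy once the barrier exceeds the chemical potential. They left open whether rescaled variables exist in which the diagrams of different junctions coincide.

Saha and Dubessy [7] later computed the diagram of a one-dimensional box, and compared its self-trapping line with the two-mode model. More recent work addresses the crossover from weak link to tunnelling [8] and many-body effects in a box [9]. Analytical treatments beyond two modes describe the sound as an Ohmic bath [10, 11] or through its resonances with the Josephson frequency [12]. To our knowledge, no boundary of the diagram has been derived with the sound modes treated exactly.

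Here we obtain such boundaries, together with the rescaled variables. We first show that the GPE reduces to linear sound waves coupled by a sinusoidal current. In a box this is the classical boundary sine-Gordon model, which Polo *et al.* [11] used for one-dimensional gases. The integrability of that model is known [13–15]. Our contributions are its derivation from the three-dimensional GPE and the phase diagram that we extract from it.

Section 2 states the reduction. Section 3 presents the phase diagram of the box, and Sec. 4 derives it. Section 5 turns to harmonic traps and discusses the range of validity, and Sec. 6 concludes. Two longer proofs are given in the Appendices.

## 2. Methodology

Let $\mu$ be the chemical potential, $M$ the particle mass, $g$ the interaction strength, $c=\sqrt{\mu/M}$ and $\xi=\hbar/Mc$. Let $L$ be the length of one reservoir. In units of length $L$, time $L/c$ and density $\mu/g$, the GPE is

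$$i\epsilon\,\partial_t\psi=-\frac{\epsilon^2}{2}\nabla^2\psi+\big[U+B(x/\epsilon)+|\psi|^2-1\big]\psi,\qquad \epsilon=\frac{\xi}{L}. \tag{1}$$

A Gaussian barrier of height $V_0$ and width $w$ corresponds to $B(X)=(V_0/\mu)e^{-2X^2\xi^2/w^2}$. We consider two traps:

* a harmonic trap $U=x^2+\Lambda_1^2y_1^2+\Lambda_2^2y_2^2$, inside a symmetric hard-walled container larger than the cloud;
* a hard-walled box $|x|<1$ with $U=0$ and circular or rectangular cross-section.

The Thomas–Fermi density is $\rho=\max(1-U,0)$. We write $\mathcal C$ for the cloud $\{\rho>0\}$, $\mathcal C_\pm$ for its two halves and $\Sigma$ for its section at $x=0$. The mean $\bar\rho$ of $\rho$ over $\mathcal C$ is $2/5$ in the harmonic trap and $1$ in the box.

The initial state is the ground state in an additional potential $-\epsilon v\,b(x)$, which is removed at $t=0$. Here $b$ is either a step $\propto\operatorname{sgn}x$, as in [7], or a tilt $\propto x$, as in [6]. It is normalised to have mean $1/2$ over $\mathcal C_+$. The imbalance is $z=(N_R-N_L)/N$.

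The barrier enters through one number. Let $f$ be the even solution of $f''=2Bf$ with $f'(\infty)=1$, and define

$$j^{-1}=\epsilon\int_{-\infty}^{\infty}f(X)^{-2}\,dX. \tag{2}$$

The *acoustic limit* is $\epsilon\to0$ at fixed trap shape, $w/\xi$ and $v$, with $V_0$ raised so that $j$ stays fixed. The plasma frequency then remains comparable to the sound frequencies.

**Reduction.** *In the acoustic limit, $2\bar\rho\,z(t)/\epsilon$ converges uniformly on every finite time interval to*

$$Q(t)=-\frac1{|\mathcal C_+|}\int_{\mathcal C}\operatorname{sgn}(x)\,\partial_t\theta\;d\mathbf r.$$

*Here $\theta$ is the unique finite-energy solution of*

$$\partial_t^2\theta=\nabla\cdot(\rho\nabla\theta)\ \text{ in }\mathcal C_\pm,\qquad \rho\,\partial_x\theta=j\rho^2\sin(\theta_+-\theta_-)\ \text{ on }\Sigma, \tag{3}$$

*with no flux through the outer boundary, and with $\theta=0$ and $\partial_t\theta=-vb$ at $t=0$. The values of $\theta$ on the two faces of $\Sigma$ are $\theta_\pm$.*

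The proof is in Appendix A. The quantity $Q$ is the chemical potential difference in units of $\hbar c/L$, and $Q(0)=v$, so $z/z_0\to Q/v$. The two control parameters are

$$v=2\bar\rho\,z_0\frac L\xi,\qquad \kappa=\frac{2j}{|\mathcal C_+|}\int_\Sigma\rho^2=\Big(\frac{\omega_JL}{c}\Big)^2. \tag{4}$$

Here $\omega_J$ is the two-mode plasma frequency, obtained by taking $\theta$ uniform in each reservoir.

## 3. Dynamical regimes for the box trap

In a box, uniqueness makes $\theta$ odd in $x$ and independent of the transverse coordinates. The relative phase $\Theta=\theta(-x)-\theta(x)$ obeys

$$\Theta_{tt}=\Theta_{xx},\qquad \Theta_x(1,t)=0,\qquad \Theta_x(0,t)=\kappa\sin\phi,\qquad \phi(t)=\Theta(0,t). \tag{5}$$

We take the step preparation, so $\Theta=0$ and $\Theta_t=v>0$ at $t=0$. We distinguish three regimes:

* **Josephson:** $\phi$ is bounded.
* **Dissipative:** $\phi$ runs, and $z$ changes sign.
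* **Self-trapped:** $z$ stays above a positive constant forever.

Statements about the long-time mean $\langle z\rangle$ apply to every limit point of $t^{-1}\int_0^tz$.

### 3.1 Critical population imbalance and self-trapping

The results are expressed through the function

$$D(R)=\cos R+\kappa\,\frac{\sin R}{R},$$

familiar from the Kronig–Penney model. For each $k\in((m-1)\pi,m\pi)$, $m=1,2,\dots$, the equation $D(R)=\cos k$ has exactly one root $R(k)$ in the same interval, and $R(k)$ is increasing. Define

$$W(k)=\sqrt{R(k)^2+\frac{\kappa^2}{\sin^2k}},\qquad \boxed{\,v_c(\kappa)=\min_{k>0} W(k)\,} \tag{6}$$

and, for $v\ge v_c$, let $k_*$ be the largest root of $W(k)=v$. The following statements hold for every $\kappa>0$.

**(R1) Exact threshold.** If $v<v_c$, then $\phi$ is bounded and $\langle z\rangle=0$. If $v>v_c$, then $\liminf\phi(t)/t>0$ and $\langle z\rangle>0$. The critical imbalance is therefore $z_{cr}=(\xi/2L)\,v_c(\kappa)$.

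**(R2) Permanent self-trapping.** For $v\ge v_c$ and all $t$,

$$\frac{2k_*}{v}-1\le\frac{z(t)}{z_0}\le1. \tag{7}$$

The junction is thus self-trapped whenever $2k_*>v$.

**(R3) No direct transition.** The junction is dissipative on a non-empty interval of $v$ immediately above $v_c$.

**(R4) Conserved number of phase slips.** For $v>\kappa$ put

$$R_0=\sqrt{v^2-\kappa^2},\qquad n=\Big\lfloor\frac{R_0+\arccos(\kappa/v)}{\pi}\Big\rfloor,$$

and for $v\le\kappa$ put $R_0=n=0$. A sound round trip takes time 2, and for all $t$

$$|\phi(t+2)-\phi(t)-2\pi n|\le\pi. \tag{8}$$

Moreover,

$$\big|\langle Q\rangle-R_0\big|\le\tfrac{3\pi}2,\qquad 2R_0-v-3\pi\le\inf_tQ\le Q(2)\le 2R_0-v+2\pi. \tag{9}$$

### 3.2 Dependence on barrier strength

High or wide barriers have $\kappa\ll1$. Setting $R^2=\kappa r$ gives

$$1-D^2=\kappa(r-2)-\tfrac{\kappa^2}3(r-1)(r-3)+\kappa^3\big(\tfrac{2r^3}{45}-\tfrac{4r^2}{15}+\tfrac r3\big)+O(\kappa^4).$$

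The minimum of $W^2=R^2+\kappa^2/(1-D^2)$ lies at $r=3-\kappa/3+O(\kappa^2)$, so

$$v_c=2\sqrt\kappa\,\big[1+\kappa^2/90+O(\kappa^3)\big].$$

The leading term is the two-mode separatrix. In this limit $W\simeq k+\kappa/k$, and the lower bound on $Q$ in (7) becomes $\sqrt{v^2-4\kappa}$, the exact minimum for a pendulum. The dissipative interval therefore shrinks onto the separatrix, although by (R3) it never closes.

More transparent barriers, or longer reservoirs, have $\kappa\gg1$. Then $R(k)=\pi+O(1/\kappa)$ for $0<k<\pi$, and

$$v_c^2=\kappa^2+\pi^2+O(1/\kappa).$$

The two-mode model underestimates this threshold by the factor $\sqrt\kappa/2$. Equation (9) gives the whole diagram in this limit, with errors of at most $3\pi/v$ in the last two columns:

| Regime | Range as $\kappa\to\infty$ | $\langle z\rangle/z_0$ | $\inf z/z_0$ |
|---|---|---|---|
| Josephson | $v/\kappa<1$ | $0$ | $-1$ |
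| Dissipative | $1<v/\kappa<2/\sqrt3$ | $\sqrt{1-\kappa^2/v^2}$ | $2\sqrt{1-\kappa^2/v^2}-1<0$ |
| Self-trapped | $v/\kappa>2/\sqrt3$ | $\sqrt{1-\kappa^2/v^2}$ | $2\sqrt{1-\kappa^2/v^2}-1>0$ |

The bound (7) is also sharp on infinitely many curves that extend over all couplings. If $R_m$ is the $m$th positive zero of $D$ and $v^2=\kappa^2+R_m^2$, then $z$ has period 4 and attains the lower bound at $t=2$. Each such curve passes from self-trapped to dissipative exactly at $v=(2m-1)\pi$.

## 4. Microscopic description

### 4.1 Sound echoes and phase slips

Write $\Theta=\alpha(t+x)+\alpha(t+2-x)$, which satisfies the condition at $x=1$. Let $a=2\alpha'$ be the wave arriving at the junction. Equation (5) becomes

$$\dot\phi=a(t)-\kappa\sin\phi,\qquad a(t+2)=a(t)-2\kappa\sin\phi(t), \tag{10}$$

with $\phi(0)=0$ and $a=v$ on $[0,2)$. The imbalance and the conserved energy are given by

$$Q=\frac12\int_t^{t+2}a,\qquad \frac14\int_t^{t+2}a^2+\kappa(1-\cos\phi)=\frac{v^2}2. \tag{11}$$

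Hence $\dot Q=-\kappa\sin\phi$, and $|Q|\le v$ by the Cauchy–Schwarz inequality. Also, $\int_0^tQ=\int_0^1\Theta\,dx$ differs from $\phi(t)$ by at most $v$. So $\langle Q\rangle$ is the mean phase velocity.

Let $2\delta(t)=\phi(t+2)-\phi(t)$. Equations (10) and (11) give

$$\dot\delta=-\kappa\sin(\phi+\delta)\cos\delta,\qquad Q(t)+Q(t+2)=2\delta(t). \tag{12}$$

Thus $\delta$ can never cross a zero of $\cos\delta$.

During the first round trip $a$ is constant. For $v\le\kappa$ the phase stays below $\pi/2$. For $v>\kappa$ it increases, with

$$\cot\frac\phi2=\frac{\kappa+R_0\cot(R_0t/2)}{v}.$$

In both cases $(n-\frac12)\pi\le\delta(0)<(n+\frac12)\pi$, which proves (8). It follows that

$$|\langle Q\rangle-n\pi|\le\frac\pi2,\qquad Q(t)\ge(2n-1)\pi-v,\qquad Q(2)\le(2n+1)\pi-v.$$

Since $R_0-\pi\le n\pi\le R_0+\pi/2$, these give (9) and complete (R4).

If $R_0=R_m$, then $\delta\equiv(m-\frac12)\pi=k_*$. Equation (12) then yields the period 4 and $Q(2)=2k_*-v\le Q(t)$, as stated in Sec. 3.2.

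### 4.2 Conserved spectrum and the Josephson regime

Equations (10) have the form of the classical sine-Gordon Bäcklund transformation, so we use its linear problem and Darboux matrix. For a parameter $\sigma$, set

$$\dot\Psi=A\Psi,\qquad A=\frac12\begin{pmatrix}\sigma&-a\\a&-\sigma\end{pmatrix},\qquad K=\sigma+\kappa\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix}. \tag{13}$$

Direct multiplication shows that (10) is equivalent to $\dot K=A(t)K-KA(t+2)$. Let $T(t)$ propagate $\Psi$ from $t$ to $t+2$. Then $P=KT$ obeys $\dot P=[A,P]$. Its eigenvalues are therefore conserved, and (13) transports its eigenvectors.

At $t=0$ we have $T=\cos R+2A\sin R/R$, with $R^2=v^2-\sigma^2$. Hence $\operatorname{tr}P=2\sigma D(R)$ and $\det P=\sigma^2-\kappa^2$. The eigenvalues are

$$\lambda_\pm=\sigma D\pm\sqrt Y,\qquad Y=\kappa^2-\sigma^2(1-D^2)=\frac{\kappa^2v^2-\sigma^2(R\sin R-\kappa\cos R)^2}{R^2}. \tag{14}$$

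For $\sigma>0$, $Y$ is positive unless $|D|<1$. In that case $R=R(k)$ for some $k$, and

$$Y=\big[W(k)^2-v^2\big]\sin^2k. \tag{15}$$

So $Y>0$ for all $\sigma>0$ exactly when $v<v_c$.

For real $\sigma$, write a real solution as $\Psi\propto(\cos\frac\chi2,\sin\frac\chi2)$. Then

$$\dot\chi=a-\sigma\sin\chi. \tag{16}$$

Let $\chi_\sigma$ be the solution starting at zero, so that $\chi_\kappa=\phi$. Solutions of (16) cannot cross, so the increments of any two over the same time interval differ by less than $2\pi$. We need three facts.

**(a)** *For large $\sigma$, $\chi_\sigma$ is bounded.* By (11), crossing $[\pi/6,5\pi/6]$ upwards in a time $\tau$ requires $2\pi/3\le v(\tau+\sqrt{2\tau})-\sigma\tau/2$. For large $\sigma$ this fails for every $\tau$. Negative angles are treated in the same way.

**(b)** *If $Y>0$ on $[\sigma_1,\sigma_2]$, then $\chi_{\sigma_1}-\chi_{\sigma_2}$ is bounded.* The angle of a real eigenvector of $P$ solves (16) and is continuous in $(t,\sigma)$. By (11), $P$ and $\partial_\sigma P$ are bounded uniformly in $t$. The eigenvalue gap is bounded below, so the $\sigma$-derivative of this angle is also bounded uniformly in $t$.

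**(c)** *Every sequence $t_i\to\infty$ has a subsequence along which $\chi_\sigma(t_i)/t_i$ tends to a continuous function $\nu(\sigma)$.* Dividing time into blocks of length $\tau$ gives
$$|\chi_\sigma(t)-\chi_{\sigma'}(t)|\le(1+t/\tau)\big(2\pi+\tau e^{\sigma\tau}|\sigma-\sigma'|\big).$$
Since $\tau$ is arbitrary, a diagonal argument gives the claim.

For $v<v_c$, (a) and (b) show that $\phi$ is bounded. This is the first half of (R1).

For $v\ge W(\pi/2)=\sqrt{\kappa^2+R_1^2}$ we have $n\ge1$, and the second half follows from (8). The remaining range $v_c<v<W(\pi/2)$ is treated in Appendix B.

### 4.3 Lower bound on the imbalance

The form of (7) was suggested by amplitude formulas for finite-gap solutions (see e.g. [16]), but we prove it directly.

Write $k=k_*\in((m-1)\pi,m\pi)$. The case $\cos k=0$ was settled in Sec. 4.1. Otherwise take $\sigma=\kappa/|\sin k|$, so that $\kappa<\sigma<v$ and $Y=0$.

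Fix $t$. Let (16) carry an angle $\chi_0$ at time $t$ to $\chi_1$ at time $t+2$. The positive definite matrix $K(t)$ then carries $\chi_1$ to

$$\chi_2=\chi_1+2\arg\big(\sigma+\kappa e^{i(\phi-\chi_1)}\big). \tag{17}$$

As $\chi_0$ varies, $\chi_1-\chi_2$ covers exactly $[-2\beta,2\beta]$, where $\beta=\arcsin(\kappa/\sigma)$.

*An energy inequality.* Put $\tilde a=2\dot\chi-a$. Then $a^2=\tilde a^2+4\sigma\dot\chi\sin\chi$ and $\frac12\int_t^{t+2}\tilde a=\chi_1-\chi_0-Q$. Applying Cauchy–Schwarz to $\tilde a$ in (11) gives

$$v^2\ge(\chi_1-\chi_0-Q)^2+2\sigma(\cos\chi_0-\cos\chi_1)+2\kappa(1-\cos\phi).$$

Equation (17) implies $\sigma e^{i\chi_2}+\kappa e^{i(\chi_1+\chi_2-\phi)}=\sigma e^{i\chi_1}+\kappa e^{i\phi}$. The real part of this identity shows that $\sigma(\cos\chi_2-\cos\chi_1)+\kappa(1-\cos\phi)\ge0$. Therefore, for every $\chi_0$,

$$v^2\ge(\chi_1-\chi_0-Q)^2+2\sigma(\cos\chi_0-\cos\chi_2). \tag{18}$$

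*The displacement $\chi_2-\chi_0$.* At $t=0$, equation (16) has period $2\pi/R(k)$. So $\chi_1-\chi_0$ lies strictly between $2\pi(m-1)$ and $2\pi m$. The same holds for $\chi_2-\chi_0$ when $\chi_1=0$.

Hence $P$ is not a multiple of the identity. Its eigenvalue $\sigma\cos k$ is double, so it has exactly one eigendirection, and only there is the displacement a multiple of $2\pi$. By continuity,

$$2\pi(m-1)\le\chi_2-\chi_0\le2\pi m\qquad\text{for all }\chi_0.$$

If $k>(m-\frac12)\pi$, the eigenvalue has sign $(-1)^m$, so the eigendirection is displaced by exactly $2\pi m$. Both properties hold at all times, because the flow of (16) conjugates the map $\chi_0\mapsto\chi_2$ at time $t$ to the map at time zero.

*Case $k=m\pi-\beta$.* Choose $\chi_0$ along the eigendirection. The last term of (18) vanishes, and $\chi_1-\chi_0\ge2\pi m-2\beta=2k$. Hence $Q\ge2k-v$.

*Case $k=(m-1)\pi+\beta$.* Choose $\chi_0$ so that $\chi_1-\chi_2=2\beta$, and write $\chi_2-\chi_0=2\pi(m-1)+d$ with $d\ge0$. Then (18) gives

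$$v^2\ge(2k-Q+d)^2-2\sigma d.$$

If $2k-Q>v$, the right side exceeds $v^2+2(v-\sigma)d\ge v^2$, which is impossible. This proves (R2).

### 4.4 The dissipative regime

At $v=v_c$, $Y$ is positive on $\sigma>0$ except at finitely many points. Facts (a)–(c) then give $\nu\equiv0$, so $\int_0^tQ=o(t)$.

Suppose that $Q\ge0$ for all times. Then $\int Q\to0$ over some sequence of windows of length 2. Both $Q$ and $\dot Q=-\kappa\sin\phi$ are uniformly continuous, so they tend to zero on these windows. Along a subsequence, $\phi$ tends to $0$ or $\pi$ modulo $2\pi$, and $a=\dot\phi+\kappa\sin\phi$ tends weakly to zero.

Evaluating the conserved trace of $P$ in this limit gives $Y=(\sigma\sinh\sigma\pm\kappa\cosh\sigma)^2$. This function has zeros on the imaginary axis, where (14) is strictly positive. We have a contradiction.

So $Q(t_0)<0$ at some finite time $t_0$. By continuity in $v$ this persists slightly above $v_c$, where the phase runs by (R1). This proves (R3).

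## 5. Extension to tilted and harmonic traps

Equation (12) holds for any preparation. For a tilted box, $a=2v\min(t,2-t)$ on $[0,2]$. Let $v,\kappa\to\infty$ at fixed $s=\kappa/2v<1$. Bracketing $a$ between step functions in (10) gives

$$\phi(2)=\int_0^2\sqrt{\max(a^2-\kappa^2,0)}\,dt+o(\kappa).$$

Since $\langle Q\rangle=\phi(2)/2+O(1)$, we obtain

$$\frac{\langle z\rangle}{z_0}\to\sqrt{1-s^2}-s^2\operatorname{arcosh}(1/s).$$

For a harmonic trap, the variables (4) become

$$\kappa=\frac{2\omega_J^2}{\omega_x^2},\qquad v=\frac{4\sqrt2}{5}\,\frac{\mu}{\hbar\omega_x}\,z_0. \tag{19}$$

At given aspect ratios and preparation, the whole curve $z/z_0$ against $\omega_xt$ depends only on $(\kappa,v)$ in the acoustic limit. Diagrams obtained by varying the barrier height or its width therefore coincide in these variables, for any atom number and overall trap frequency.

This scaling is consistent with two numerical observations of [6]:

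* The critical imbalance was nearly constant along the transition lines in the $(V_0/\mu,w/\xi)$ plane. In the limit, each such line is a level set of $\kappa$, and $z_{cr}$ is exactly constant on it.
* The relevant imbalances were roughly ten times larger in the isotropic trap than in the elongated one. The ratio of $\mu/\hbar\omega_x$ in (19) supplies a factor $114/17\simeq6.7$.

These comparisons are qualitative, since the barriers of [6] are only moderately high and (3) still depends on the aspect ratio of a harmonic trap.

### 5.1 Discussion

For boxes, the question of [6] has a complete answer in the acoustic limit. Junctions of all lengths, cross-sections and Gaussian barriers share one diagram in the $(\kappa,v)$ plane.

An Ohmic description of the sound [10, 11] predicts that the imbalance eventually disappears. In the classical box model that description is exact only until the first echo returns. After that, (12) forbids any further systematic loss. For the same reason, our dissipative regime has a positive $\langle z\rangle$, whereas [6] found values near zero in harmonic traps.

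The results have three limitations.

1. We have not proved that $z$ changes sign everywhere in the region $2k_*<v$. At intermediate coupling the self-trapping boundary is bracketed between (R2) on one side and (R3) or $Q(2)<0$ on the other. The bracket closes in relative terms at weak and strong coupling, and exactly on the periodic curves of Sec. 3.2. The threshold $v_c$ is exact throughout.
2. The explicit boundaries are for boxes. For harmonic traps we have proved the scaling law only.
3. The all-time statements concern (5), and transfer to the GPE on each fixed time interval as $\xi/L\to0$. At finite $\xi/L$, dispersion, nonlinear sound or fluctuations may eventually break the conservation laws. Barriers below $\mu$, from which vortex rings escape, lie outside the limit.

## 6. Conclusions

A large atomic tunnel junction in a trap of given shape is controlled by two numbers: its plasma frequency and its bias, both measured against the inverse sound transit time. In a box, the critical imbalance is given exactly by (6) at every coupling. A dissipative regime always follows it, and self-trapping is permanent when $2k_*>v$.

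Two predictions lend themselves to a test in a long box with a strongly coupled tunnel junction. The imbalance should stop reversing at $z_0=(2/\sqrt3)\,z_{cr}$, and its mean above threshold should be $\sqrt{z_0^2-z_{cr}^2}$.

## Appendix A. Derivation of the acoustic limit

We factor out the ground state as in [17], and take the bulk limit in the manner of [18]. Static jump conditions for superconducting junctions were derived in [19]. The proof applies to any weak solution of (1) whose energy does not exceed its initial value.

### A.1 The barrier

Fixing $j$ forces $V_0/\mu\to\infty$. Define the barrier edge $X_b>0$ by $B(X_b)=1$, and put $\ell=w^2/(2\xi^2X_b)\to0$. Then

$$B(X_b+d)\le e^{-d/\ell}\quad(d\ge0),\qquad B(X_b-d)\ge e^{d/\ell}\quad(0\le d\le X_b).$$

We have $0\le f'\le1$ for $X\ge0$, and $\int_0^\infty2Bf=1$. The second bound on $B$ therefore forces $f(X_b)\to0$, and the first then gives $f'(X_b)\to1$. Thus $f(X_b+d)\to d$.

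From $f\le f(0)+|X|$ and (2) we get $f(0)\ge2j\epsilon$. Comparison with a hyperbolic cosine gives

$$f(X')\le2f(X)\,e^{-\sqrt{2B(X)}\,(X-X')},\qquad0\le X'\le X. \tag{A1}$$

Taking $X'=0$ and $X=X_b$ shows that $X_b=O(\log\epsilon^{-1})$.

Let $\tau$ solve $(f^2\tau')'=f^2$ with $\tau(0)=\tau'(0)=0$. By (A1), $\tau'\le\sqrt{2/B}$ up to $X_b$, and consequently $\tau'(X_b+d)\le\sqrt2+d$. Hence

$$0\le\tau\le3\ell+2d\qquad\text{for }|X|\le X_b+d,\ \ d\le1. \tag{A2}$$

### A.2 The ground state

Let $0<\eta\le1$ be the unbiased ground state. It is exponentially small away from $\bar{\mathcal C}$. We claim that, uniformly on compact subsets of $\mathcal C$,

$$\eta=(1+o(1))\,\sqrt\rho\,\tanh\!\big(\sqrt\rho\,f(x/\epsilon)\big). \tag{A3}$$

Magnify all lengths by $1/\epsilon$, and let $\tilde y_1,\tilde y_2$ be the transverse coordinates measured from the point considered. The ratio $q=\eta/f$ satisfies $|\mathcal Lq|\le2q$, where $\mathcal L=f^{-2}\nabla\cdot f^2\nabla$.

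Consider the slab $|X|\le X_b+d$, $|\tilde y_i|\le\epsilon^{-1/2}$, with $d$ small. By (A2):

* $1-3\tau$ and $(1-3\tau)\cosh\tilde y_i$ are positive supersolutions for $\mathcal L+2$;
* $1+3\tau$ and $-\cosh\tilde y_i$ are subsolutions for $\mathcal L-2$.

Since $0<q\le1/(2j\epsilon)$, the lateral sides have an exponentially small effect at $\tilde y=0$. There the maximum principle gives

$$(1-O(d))\min_{\rm faces}q-o(1)\le q\le(1+O(d))\max_{\rm faces}q+o(1), \tag{A4}$$

where the faces are $|X|=X_b+d$. In particular, $\eta\le Cf$.

Outside the barrier, comparison with the lowest Dirichlet mode of a large ball bounds $\eta$ from below. Magnified limits solve $\nabla^2\eta=2(\eta^2-\rho)\eta$ with constant $\rho$. Far from the barrier the limit is an entire solution with positive infimum, hence equal to $\sqrt\rho$.

Near the edge the limit is a bounded positive solution in a half-space that vanishes on the boundary. Such a solution is unique [20], so it equals $\sqrt\rho\tanh(\sqrt\rho\,d)$ at distance $d$. On the faces, therefore, $q\to\rho+O(d^2)$. Letting $d\to0$ in (A4) proves (A3).

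### A.3 The reservoirs

Put $\psi=\eta u$ and $p=(|\psi|^2-\eta^2)/\epsilon$. Equation (1) gives

$$i\eta^2u_t=\eta^2pu-\frac\epsilon2\nabla\cdot(\eta^2\nabla u),\qquad p_t+\nabla\cdot\mathbf J=0,\qquad\mathbf J=\eta^2\operatorname{Im}(\bar u\nabla u). \tag{A5}$$

The energy above the ground state is $\epsilon^2\mathcal E$, with $\mathcal E=\frac12\int(\eta^2|\nabla u|^2+p^2)$. The initial state minimises $\mathcal E-v\int bp$, so $\mathcal E\le2v^2\|b\|_2^2$ at all times. Its stationarity equation and its exponential decay outside the cloud give $p(0)\rightharpoonup vb\,\mathbf 1_{\mathcal C}$. Its positivity gives $u(0)\to1$.

On compact subsets of $\mathcal C_\pm$, $u$ is bounded in $H^1$ and $\partial_t(\eta^2u)$ is bounded in $H^{-1}$. Along a subsequence, $u$ therefore converges strongly in $L^2_{\rm loc}$ and $p$ weakly in $L^2$, both locally uniformly in time.

The limit satisfies $|u|=1$ and $iu_t=pu$. An $H^1$ map from a convex domain to the circle has an $H^1$ phase [21]. Thus $u=e^{i\theta}$, with $\theta_t=-p$ and $\theta(0)=0$.

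We also have $|\mathbf J|\le|\psi|\,|\eta\nabla u|$ and $|\psi|^2\to\rho$ in $L^1$. So $\mathbf J$ cannot concentrate, and it tends weakly in $L^1$ to $\rho\nabla\theta$, taken separately in each half. This gives the wave equation in (3), the outer no-flux condition, and $p=0$ outside $\mathcal C$. It also gives $2\bar\rho z/\epsilon\to Q$.

### A.4 The junction

Work over a compact part of $\Sigma$, and introduce the coordinate

$$s(x)=j\int_{-\infty}^xf(x'/\epsilon)^{-2}dx'\in(0,1).$$

Call $\{f\le\epsilon^{1/3}\}$ the core. By Sec. A.1, its thickness is $O(\epsilon\log\epsilon^{-1})$, and its complement has $s$-measure $O(\epsilon^{1/3}\log\epsilon^{-1})$.

By (A3), $\int\eta^{-2}dx\le Cd+o(1)$ between the core and $|x|=d$. The energy bound then shows that the values of $u$ at the two edges of the core converge strongly in $L^2(dt\,d\mathbf y)$ to $e^{i\theta_\pm}$.

Inside the core, $\eta^2u_x=j\rho^2(1+o(1))u_s$, so $u$ is bounded in $L^2_{\mathbf y}H^1_s$. Test the first equation of (A5), divided by $\epsilon$, against $\zeta(t,\mathbf y)G(s)$ with both factors compactly supported. Because $\eta^2\le C\epsilon^{2/3}$ in the core:

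* the term with $p$ is $O(\epsilon^{1/6}\log\epsilon^{-1})$;
* the term with $u_t$ is $O(\epsilon^{2/3}\log\epsilon^{-1})$, after integrating by parts in time;
* the transverse gradient term tends to zero.

What remains states that the weak limit of $u$ is affine in $s$. Hence

$$u_s\rightharpoonup e^{i\theta_+}-e^{i\theta_-}. \tag{A6}$$

Next test the continuity equation against $\zeta(t,\mathbf r)G(s)$. Now let $G$ rise from 0 to 1, with $G'=1/[(1-s)\log d^{-1}]$ on $d^2<1-s<d$. The flux through the junction is

$$\int\zeta\,G'\,j\rho^2(1+o(1))\operatorname{Im}(\bar uu_s)\,ds\,d\mathbf y\,dt.$$

By Hardy's inequality, replacing $\bar u$ by its value at the right edge of the core costs $O(1/\log d^{-1})$. That value converges strongly, so (A6) applies. Letting $\epsilon\to0$ and then $d\to0$, the flux becomes $\int j\rho^2\sin(\theta_+-\theta_-)\,\zeta$, which is the junction condition in (3).

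The rim of $\Sigma$ is a curve and has zero $H^1$ capacity. A logarithmic cutoff therefore extends the weak formulation to test functions that do not vanish there.

### A.5 Uniqueness

Let $\vartheta$ be the difference of two finite-energy solutions of (3), and $[\vartheta]$ its jump across $\Sigma$. Let $h$ be the difference of their sines, so that $|h|\le|[\vartheta]|$. Take Laplace transforms at $\lambda$ with $\operatorname{Re}\lambda\ge1$, and set

$$\mathcal N=|\lambda|^2\|\hat\vartheta\|^2+\|\sqrt\rho\,\nabla\hat\vartheta\|^2.$$

Norms on $\Sigma$ carry the weight $j\rho^2$. Smooth functions are dense in the energy space, by dilation and the concavity of $\rho$ on $\mathcal C_\pm$. We may therefore test with the complex conjugate of $\lambda\hat\vartheta$, which gives

$$\mathcal N\operatorname{Re}\lambda\le|\lambda|\,\|\hat h\|_\Sigma\,\|[\hat\vartheta]\|_\Sigma.$$

Integrating $\partial_x\big((1-|x|)\rho^2|\hat\vartheta|^2\big)$ over each half gives $|\lambda|\,\|[\hat\vartheta]\|_\Sigma^2\le C\mathcal N$. Together these yield $\|[\hat\vartheta]\|_\Sigma\le C\|\hat h\|_\Sigma/\operatorname{Re}\lambda$.

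For $\operatorname{Re}\lambda>C$, Plancherel's theorem forces $[\vartheta]=0$, and then $\vartheta=0$. All subsequences thus have the same limit, which completes the proof.

## Appendix B. Running phase just above threshold

Let $v_c<v<W(\pi/2)$. We show that every function $\nu$ from fact (c) has $\nu(\kappa)>0$. The argument uses the conjugacy between rotation number and Lyapunov exponent, an idea due to Johnson and Moser [22]. The link between spectral bands and net winding is known for finite-gap sine-Gordon solutions [23].

*Step 1: a contour on which the eigenvalues separate.* Let $\operatorname{Re}\sigma>0$. Both roots of $\lambda^2-2\Delta\lambda+\sigma^2-\kappa^2$ have modulus at most $|\sigma+\kappa|$ only if $\Delta$ lies in the ellipse bounded by $\sigma\cos\gamma+i\kappa\sin\gamma$, $0\le\gamma\le2\pi$. This requires $|\operatorname{Re}\Delta|\le\operatorname{Re}\sigma$.

On the line $R=\pi+i\tau$ with $\tau\ne0$, we have $\operatorname{Im}\sigma=-\pi\tau/\operatorname{Re}\sigma$, and so

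$$-\operatorname{Re}(\sigma D)=\cosh\tau\operatorname{Re}\sigma+\kappa\sinh\tau\,\frac{\tau\operatorname{Re}\sigma-\pi\operatorname{Im}\sigma}{|R|^2}>\operatorname{Re}\sigma.$$

The larger eigenvalue of $P$ thus exceeds $|\sigma+\kappa|$ in modulus, and in particular $Y\neq0$. The same is true on $|\operatorname{Im}R|=H$ for large $H$, since $|D|\sim e^H/2$ there. At $R=\pi$ we have $Y=\kappa^2$.

*Step 2: counting zeros.* Consider the rectangle $|\operatorname{Re}R|<\pi$, $|\operatorname{Im}R|<H$. By Step 1, no zero of $Y$ crosses its boundary as the bias is lowered to zero. At zero bias $Y=(R\sin R-\kappa\cos R)^2$. Its zeros are real, being Sturm–Liouville eigenvalues, and as a function of $R^2$ it has exactly one double zero in this region.

So $Y$ has exactly two zeros in $R^2$ there. By (15), these are the two roots of $W(k)=v$ in $(0,\pi/2)$. They bound an interval $I=(\sigma_-,\sigma_+)$ with $\sigma_->\kappa$. Since $W(k)\ge W(\pi/2)$ for $k\ge\pi/2$, we have $Y>0$ for all $\sigma>0$ outside $\bar I$. By (a)–(c),

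$$\nu(\sigma_+)=0,\qquad \nu(\kappa)=\nu(\sigma_-).$$

Let $\mathcal O$ be the part of $\operatorname{Re}\sigma>0$ that corresponds to the rectangle, with $\bar I$ removed. On $\mathcal O$ the root $\sqrt Y$ is single-valued, and we take it positive for $\sigma>\sigma_+$. By continuity from large real $\sigma$, $\lambda_+$ is the larger eigenvalue on the contour of Step 1.

*Step 3: a decaying solution.* Let $\Psi$ solve (13), starting from the eigenvector $(P_{12},\,\lambda_--P_{11})$ of $P(0)$. It is analytic in $\mathcal O$. It is non-zero because $P_{12}(0)=-(\sigma+\kappa)v\sin R/R$. We bound it on each part of $\partial\mathcal O$.

* On the contour of Step 1, $\Psi(t+2)=\lambda_-K^{-1}\Psi(t)$ and $\|K^{-1}\|=1/|\sigma-\kappa|$. So $|\Psi|$ contracts in each round trip by at least the factor $|\sigma+\kappa|/|\lambda_+|<1$.
* On the imaginary axis, (13) is unitary.
* On $I$, the real and imaginary parts of $\Psi$ are solutions with a constant non-zero Wronskian. Expressing $P$ in this basis shows that $|\Psi|^2$ is a time-independent multiple of $P_{21}-P_{12}$. This quantity is bounded, and its initial value $2\sigma v\sin R/R$ is bounded away from zero. So $|\Psi|$ is uniformly bounded.

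The maximum principle for the subharmonic function $\log|\Psi|$ now gives

$$\log|\Psi(t,\sigma)|\le C-c_0\,t\,\omega(\sigma)\quad\text{in }\mathcal O, \tag{B1}$$

where $c_0>0$, and $\omega>0$ is the harmonic measure of the arc $|\operatorname{Im}R|=H$.

*Step 4: the rotation number.* On the upper side of $I$, both $P_{12}(0)$ and $\operatorname{Im}\lambda_-$ are negative. The conserved quantity $\operatorname{Im}(\Psi_1\bar\Psi_2)$ is therefore negative. Hence $F=\Psi_1-i\Psi_2$ satisfies

$$|F|>|\Psi|>|\Psi_1+i\Psi_2|\qquad\text{for all }t.$$

The real solution $\operatorname{Re}\Psi$ has $\operatorname{Re}\Psi_1-i\operatorname{Re}\Psi_2=\frac12\big(F+\overline{\Psi_1+i\Psi_2}\big)$. It follows that $\arg F=-\chi_\sigma/2+O(1)$.

Continue $\Psi$ from above into a small disc around any point of $I$. As in (b), its direction is Lipschitz in $\sigma$ uniformly in $t$. So $|F|\ge|\Psi|/2$ on a disc that does not depend on $t$.

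The functions $t_i^{-1}\log[F(t_i)/F(0)]$ are analytic and uniformly bounded on this disc. A subsequence converges to an analytic function $\Gamma$. On $I$ we have $\Gamma=-i\nu/2$, while (B1) gives $\operatorname{Re}\Gamma<0$ above $I$.

Hopf's lemma and the Cauchy–Riemann equations now give $\nu'(\sigma)<0$ throughout $I$. Therefore $\nu(\kappa)=\nu(\sigma_-)>\nu(\sigma_+)=0$. Since the sequence $t_i$ was arbitrary, $\liminf\phi(t)/t>0$, which completes the proof of (R1).
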